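\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Moduli for Which Nicolas' Criterion Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbary and Francis found twelve moduli $q$ for which the Riemann Hypothesis for $\Q(e^{2\pi i/q})$ is equivalent to an inequality for Euler's function at all products of the first $k$ primes $p\equiv1\pmod q$. We prove the equivalence for twenty-five moduli, the largest being $60$, and show that this list is complete if the ordinates of the zeroes are linearly independent. We then dispense with linear independence for most $q$. If the zeta function of the field has no zero in $(0,1)$, the inequality fails for infinitely many $k$ whenever $q$ lies in a certain set of density one, and also whenever $q$ is large and the low zeroes are simple. The proof rests on a Ramsey theorem for positive semidefinite integer matrices.
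\end{abstract}

\maketitle

\section{Introduction}

In 1983 Nicolas \cite{Ni} proved that the Riemann Hypothesis holds if and only if $N/\varphi(N)>e^{\gamma_\Q}\log\log N$ for every primorial $N$, where $\gamma_\Q$ is Euler's constant. Akbary and Francis \cite{AF} carried this criterion over to progressions. Let $\bar p_1<\bar p_2<\cdots$ be the primes congruent to $1$ modulo $q$, put $\bar N_k=\bar p_1\cdots\bar p_k$, and define $C(q,1)$ by $\prod_{\bar p\le x}(1-1/\bar p)\sim C(q,1)(\log x)^{-1/\varphi(q)}$. The inequality to be studied is
\begin{equation}\label{main}
\frac{\bar N_k}{\varphi(\bar N_k)}>\frac{\bigl(\log(\varphi(q)\log\bar N_k)\bigr)^{1/\varphi(q)}}{C(q,1)}.
\end{equation}
Write $K_q=\Q(e^{2\pi i/q})$, and let GRH$_q$ be the Riemann Hypothesis for the Dedekind zeta function $\zeta_{K_q}$.

\begin{theorem}[{\cite[Theorem 1.22]{AF}}]\label{old}
If $q\le10$ or $q\in\{12,14\}$, then GRH$_q$ is equivalent to the validity of \eqref{main} for all $k\geq 1$.
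\end{theorem}

Call $q$ \emph{bad} if \eqref{main} fails for infinitely many $k$. For a bad modulus satisfying GRH$_q$ the equivalence is false, even if finitely many $k$ are ignored.

\begin{question}\label{Q}
To which moduli does Theorem \ref{old} extend, and which moduli are bad?
\end{question}

Our answer is expressed in terms of the set
\[
\mathcal Q=\{1,2,\dots,10,\,12,\,14,\,15,\,16,\,18,\,20,\,21,\,24,\,28,\,30,\,36,\,40,\,42,\,48,\,60\}.
\]

\begin{theorem}\label{criterion}
For every $q\in\mathcal Q$, GRH$_q$ is equivalent to the validity of \eqref{main} for all $k\ge1$.
\end{theorem}

For the other moduli we need two standard hypotheses.

\begin{hypothesis}[H$_q$]
The function $\zeta_{K_q}$ has no zero in the interval $(0,1)$.
\end{hypothesis}

\begin{hypothesis}[LI$_q$]
The distinct nonnegative ordinates of the nontrivial zeroes of $\zeta_{K_q}$ are linearly independent over $\Q$.
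\end{hypothesis}

Note that LI$_q$ implies H$_q$. The computations of Platt \cite{Pl} give H$_q$ for $q\le400{,}000$, whereas LI$_q$ is not known for any $q$. Under LI$_q$, Theorem \ref{criterion} is best possible.

\begin{theorem}\label{complete}
If $q\notin\mathcal Q$ and LI$_q$ holds, then $q$ is bad.
\end{theorem}

Most of our effort goes into removing linear independence from this statement.

\begin{theorem}\label{most}
Let $0<\varepsilon<1$, let $q\ge q_0(\varepsilon)$, and assume H$_q$. Then $q$ is bad in each of the following cases:

(a) $2^{\omega(q)}\le(\log q)^{1-\varepsilon}$;

(b) the nontrivial zeroes $\rho$ of $\zeta_{K_q}$ with $|\Im(\rho)|\le1$ are simple.
\end{theorem}

With $\varepsilon=0.3$, case (a) covers all large primes and, by the Hardy--Ramanujan theorem, a set of moduli of density one. To describe what lies behind the theorem, assume GRH$_q$ and put
\[
E_q(x)=\sum_\gamma\frac{x^{i\gamma}}{\frac14+\gamma^2},\qquad \F_q=E_q(1),\qquad \Rq=\#\{b \bmod q: b^2\equiv1\},
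\]
where $\frac12+i\gamma$ runs over the nontrivial zeroes of $\zeta_{K_q}$ with multiplicity. By \cite[Theorem 1.18]{AF}, $q$ is bad if $\inf E_q<-2\Rq$. Akbary and Francis bounded $-\inf E_q$ from below by the coefficient of the lowest zero. They asked whether $\inf E_q=-\F_q$, and observed that this would confine their criterion to finitely many $q$ \cite[Remarks 1.23, Question 1.24]{AF}. Let $E_q^*$ be the sum $E_q$ with any terms $\gamma=0$ omitted.

\begin{theorem}\label{omega}
Let $0<\varepsilon<1$, let $q\ge q_0(\varepsilon)$, and assume GRH$_q$. Then $\inf E_q^*<-4(\log q)^{1-\varepsilon}$. If the zeroes with $|\gamma|\le1$ are simple, then $\inf E_q^*<-4q^{1/2000}$.
\end{theorem}

The abundance of zeroes does not by itself give such a bound. If they were simple and their ordinates were the nonzero multiples of some $t>0$, then Poisson summation would give $E_q^*>-4$, however small $t$ is. We show that if $E_q^*$ is never very negative, then nearly all low ordinates do lie in long arithmetic progressions. This is incompatible with the fact that their density increases with the height.

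Our last result needs no assumption about the point $s=1/2$.

\begin{theorem}\label{some}
(a) The modulus $149$ is bad.

(b) If GRH$_q$ holds for all $q$, then $(Q,2Q]$ contains a bad modulus for every sufficiently large $Q$.
\end{theorem}

\begin{remarks}
(i) A proof of GRH$_q$ for all $q$ has recently been announced; see Liu's account \cite{Liu} of the construction of Alp\"oge. We do not use it. Granting it, \eqref{main} holds for all $k$ when $q\in\mathcal Q$, and the hypothesis GRH$_q$ may be deleted from Theorems \ref{omega} and \ref{some}.

(ii) We do not settle Question \ref{Q} unconditionally. For example, we show that $11$ and $13$ are bad only under linear independence, and H$_q$ is open for large $q$.

(iii) Alkan \cite[Theorem 1.5]{Al} studies a version of Nicolas' inequality formed with all the prime ideals of a number field. Assuming GRH and linear independence, he shows that it fails for all but finitely many imaginary quadratic fields.

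(iv) Theorem \ref{omega} is related to Chowla's cosine problem, where polynomial bounds are due to Bedert \cite{Be} and to Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. The example above shows that those bounds do not extend to our weights. We do use a graph theorem from \cite{JMTZ} in the case of simple zeroes.
\end{remarks}

Section \ref{formulas} collects explicit formulas. The Ramsey theorem is proved in Section \ref{gram} and applied to the zeroes in Section \ref{osc}. Sections \ref{secsome}, \ref{secF} and \ref{seccrit} prove Theorems \ref{some}, \ref{complete} and \ref{criterion}, and do not depend on Sections \ref{gram} and \ref{osc}.

\begin{notation}
We write $n=\varphi(q)$, $\theta(x)=\sum_{\bar p\le x}\log\bar p$, and $\omega(q)$ for the number of primes dividing $q$. The symbol $\E$ denotes an average, and $\bar v_U=\E_{x\in U}v_x$ for vectors $v_x$. Powers and products of kernels $F(x,y)$ are taken entrywise. Numerical values not quoted from \cite{AF} were obtained by hand from the finite sums displayed below; no table of zeroes is needed. Results of \cite{AF} are numbered as in its first arXiv version.
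\end{notation}

\section{Explicit Formulas}\label{formulas}

Let $q\ge3$. For $x\ge\bar p_1$ put
\[
f(x)=\frac{(\log(n\theta(x)))^{1/n}}{C(q,1)}\prod_{\bar p\le x}\Bigl(1-\frac1{\bar p}\Bigr),\qquad g(t)=\frac{1+\log t}{t^2\log^2t}=-\frac{d}{dt}\,\frac1{t\log t},
\]
so that \eqref{main} says $f(\bar p_k)<1$. Partial summation, as in the proof of \cite[Proposition 3.1]{AF}, gives
\begin{equation}\label{logf}
n\log f(x)=I(x)+u(x)-V(x),\qquad I(x)=\int_x^\infty(n\theta(t)-t)g(t)\,dt,
\end{equation}
where
\[
u(x)=-n\sum_{\bar p>x}\Bigl(\log\Bigl(1-\frac1{\bar p}\Bigr)+\frac1{\bar p}\Bigr),\qquad
V(x)=\log\log x+\frac{n\theta(x)-x}{x\log x}-\log\log(n\theta(x)).
\]
By concavity and Taylor's theorem, $0\le V(x)\ll_q(n\theta(x)-x)^2/x^2$. The primes $\bar p$ are at least $2n$ apart, so for $x=\bar p_k$ we have
\begin{equation}\label{u}
0<u(x)\le\sum_{\bar p>x}\frac{n}{2\bar p(\bar p-1)}\le\frac n2\sum_{i\ge1}\frac1{(x+2ni)(x+2n(i-1))}=\frac1{4x}.
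\end{equation}

The following lemma is essentially contained in \cite{AF}.

\begin{lemma}\label{bad}
The modulus $q$ is bad if either (a) GRH$_q$ holds and $\inf E_q<-2\Rq$, or (b) H$_q$ holds and GRH$_q$ fails.
\end{lemma}

\begin{proof}
(a) By \cite[Theorem 1.18]{AF}, $n\sqrt x\log x\log f(x)=-E_q(x)-2\Rq+o(1)$. The function $E_q(e^t)$ is uniformly almost periodic, so its lower limit as $t\to\infty$ equals its infimum.

(b) By \cite[Theorem 4.3]{AF} there is $b'<1/2$ such that $I(x)=\Omega_\pm(x^{-b'})$; here we use that the higher prime powers contribute $O(x^{-1/2})$ to the integral considered there. Fix $b\in(b',1/2)$. The continuous function $I(x)-x^{-b}$ changes sign at arbitrarily large $x$, so it has positive local maxima at arbitrarily large $x$. As in \cite{Ni}, the signs of its one-sided derivatives at such a point give $n\theta(x)-x\ll_q x^{1-b}\log x$. Thus $V(x)=o(x^{-b})$ there, and $f(x)>1$ by \eqref{logf}.
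\end{proof}

Now let $K$ be an abelian field satisfying GRH, with signature $(r_1,r_2)$, degree $n_K$, discriminant $d_K$ and Euler--Kronecker constant $\gamma_K$. Define $E_K$ and $\F_K$ from the zeroes of $\zeta_K$ as before, so that $|E_K|\le\F_K$. Write $-\zeta_K'/\zeta_K(s)=\sum\Lambda_K(m)m^{-s}$ and
\[
\psi_K(x)=\sum_{m\le x}\Lambda_K(m),\quad S_K(x)=\sum_{m\le x}\Lambda_K(m)\Bigl(\frac1m-\frac1x\Bigr),\quad D_K=\log|d_K|-n_K(\gamma_\Q+\log2\pi).
\]
For $K=K_q$ we have $\log|d_K|=n\bigl(\log q-\sum_{p\mid q}\frac{\log p}{p-1}\bigr)$. Moreover, if $q_p$ is the largest divisor of $q$ prime to $p$, then
\begin{equation}\label{Lambda}
\Lambda_K(p^j)=\varphi(q_p)\log p\quad\text{if }p^j\equiv1\!\!\pmod{q_p},\qquad \Lambda_K(p^j)=0\quad\text{otherwise}.
\end{equation}

We use the classical identities (compare \cite{Ih})
\[
\F_K=D_K-r_1\log2+2\gamma_K+2,\qquad\int_1^\infty\frac{\psi_K(t)-t}{t^2}\,dt=-1-\gamma_K,
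\]
and the explicit formula, valid for non-integral $t>1$,
\begin{equation}\label{psi}
\psi_K(t)=t-\sum_\rho\frac{t^\rho}\rho-c_K-(r_1+r_2-1)\log t+\sigma_K(t).
\end{equation}
Here $c_K=1-\frac12(\F_K+D_K+r_1\log2)$, and $\sigma_K(t)=-\frac{r_1}2\log(1-t^{-2})-r_2\log(1-t^{-1})$ lies between $0$ and $n_K/(2t-2)$. As in \cite[Lemma 6.2]{AF}, \eqref{psi} may be integrated termwise against $g(t)$ or $t^{-2}$. In particular,
\begin{equation}\label{E}
\frac{E_K(x)}{\sqrt x}=-\int_x^\infty\frac{\psi_K(t)-t}{t^2}\,dt-\frac{c_K+(r_1+r_2-1)(1+\log x)}x+\int_x^\infty\frac{\sigma_K(t)}{t^2}\,dt .
\end{equation}
The first integral equals $\log x-1-\gamma_K-S_K(x)$. Expressing $\gamma_K$ and $c_K$ through $\F_K$, we obtain a form of Ihara's estimate \cite{Ih} for $\gamma_K$.

\begin{lemma}\label{W}
For $x\ge2$ we have $(1+1/x)\F_K-2E_K(x)/\sqrt x=W_K(x)$, where
\[
W_K(x)=\Bigl(1-\frac1x\Bigr)(D_K+2\log x)-\Bigl(1+\frac1x\Bigr)r_1\log2+2(r_1+r_2)\frac{1+\log x}x-2S_K(x)-\frac{\vartheta n_K}{x^2}
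\]
for some $\vartheta\in[0,1]$. Consequently
\[
\frac{W_K(x)}{(1+x^{-1/2})^2}\le\F_K\le\frac{W_K(x)}{(1-x^{-1/2})^2}.
\]
\end{lemma}

\section{A Ramsey Theorem for Integral Gram Matrices}\label{gram}

A set of indices is \emph{homogeneous} for a matrix $G$ if $G(x,y)$ takes the same value for all distinct $x,y$ in the set.

\begin{proposition}\label{ramsey}
Let $0<\delta<1$ and $M\ge M_0(\delta)$. A positive semidefinite integer matrix $G$ of order at least $\exp(M^{1+\delta})$, with diagonal entries at most $M$, has a homogeneous set of size at least $\exp(M^{\delta/3})$.
\end{proposition}

The proof borrows three ideas: passing to a well-spread subfamily, as in work on sunflowers \cite{ALWZ}; interpolating at the possible inner products \cite{DGS}; and compressing entrywise powers of a matrix to a subspace of small dimension \cite{JMTZ}.

\begin{proof}
Put $L=\log M$ and $\lambda=M^{\delta/2}$, and write $G(x,y)=\ip{v_x}{v_y}$.

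\emph{Step 1: an extremal set.} Choose a nonempty set $W$ of indices maximizing $\|\bar v_W\|^2+(\log|W|)/(\lambda L)$. Comparison with the whole index set gives $\log|W|\ge M^{1+\delta}-\lambda LM\ge M$. Put $c=\|\bar v_W\|^2$, $z_x=v_x-\bar v_W$ and $h(x)=\ip{z_x}{\bar v_W}$. For nonempty $U\subseteq W$, maximality gives
\[
2\E_Uh+\|\bar z_U\|^2\le\frac{\log(|W|/|U|)}{\lambda L}.
\]
Since $\E_Wh=0$, the choice $U=\{h>0\}$ shows that $\E_W|h|\le1/(2\lambda L)$. Hence $U_0=\{x\in W:|h(x)|\le1/(\lambda L)\}$ contains at least half of $W$, and
\begin{equation}\label{spread}
\|\bar z_U\|^2\le\frac{\log(|U_0|/|U|)+3}{\lambda L}\qquad(\emptyset\ne U\subseteq U_0).
\end{equation}
The kernel $Z(x,y)=\ip{z_x}{z_y}=G(x,y)-c-h(x)-h(y)$ is positive semidefinite, and $|Z|\le4M$. Let $P_U(a)$ be the proportion of pairs in $U^2$ with $|Z|\ge a$.

Suppose first that $P_{U_0}(1/4)<e^{-\lambda/4}$. With positive probability, $\lceil\exp(M^{\delta/3})\rceil$ random points of $U_0$ are distinct and satisfy $|Z|<1/4$ in pairs. The corresponding entries of $G$ are integers with $|G-c|<1/2$, so they are equal, and we are done.

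We show that the other case is impossible. In that case let $j$ be the largest of the numbers $\frac14,\frac12,1,2,\dots$ with $P_{U_0}(j)\ge e^{-\lambda j}$, and put $J=64j$. Then $16\le J\le256M$ and $P_{U_0}(J)<e^{-\lambda J}$. Call $U\subseteq U_0$ \emph{large} if $|U|\ge e^{-2\lambda j}|U_0|$. For such a set, $P_U(J)\le e^{-\lambda J/2}$.

\emph{Step 2: the use of integrality.} Let $U$ be large. We regard kernels on $U$ as operators on $L^2(U)$ with the uniform probability measure, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $\|F\|_*$ be the least value of $\max_{x,y}\|a_x\|\|b_y\|$ over all factorizations $F(x,y)=\ip{a_x}{b_y}$. This norm is submultiplicative for entrywise products. For $X\subseteq U$, the trace norm of the restriction $F|_X$ of $F$ to $X^2$ is at most $\|F\|_*|X|/|U|$.

We claim that for each integer $m\in[JL,3JL]$ there is a decomposition
\begin{equation}\label{split}
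Z^m=F'+F'',\qquad\|F'\|_*\le(CJ)^m,\qquad\|F''\|_2\le e^{-\lambda J/5},
\end{equation}
where $C\geq 1$ is absolute. There are at most $3J$ integers $i$ with $|i|\le M$ and $|i-c|\le J+1$. Let $\ell_i$ be the Lagrange basis polynomials for these nodes, and put
\[
F'(x,y)=\sum_i\ell_i(G(x,y))\,\bigl(i-c-h(x)-h(y)\bigr)^m.
\]
As $\|G-i\|_*\le2M$ for each node, $\|F'\|_*\le3J(2M)^{3J}(J+2)^m\le(CJ)^m$. The kernel $F''=Z^m-F'$ vanishes where $|Z|<J$, and it is bounded by $e^{O(JL^2)}$. So $\|F''\|_2\le e^{O(JL^2)-\lambda J/4}$, which proves \eqref{split}.

\emph{Step 3: passing to a neighbourhood.} Let $U$ be large, let $r\le\lceil JL\rceil$ be a positive integer, and put $s=\lceil JL/r\rceil$. Suppose that $a\ge1/M$ and
\begin{equation}\label{hyp}
P_U(a)\ge e^{-\eta},\qquad s(\eta+5rL)\le\lambda J/10 .
\end{equation}
We claim that there is $U'\subseteq U$ with
\begin{equation}\label{concl}
|U'|\ge\tfrac14e^{-\eta}|U|,\qquad\E_{U'\times U'}Z^r\ge(2a')^r,\qquad\text{where }a'=\frac{a^2}{16CJ}.
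\end{equation}

Let $d=\lceil32e^\eta(4M/a)^{2r}\rceil\le e^{\eta+5rL}$. Split the spectral decomposition of $Z^r$ as $F_1+F_2$, where $F_1$ carries the $d$ largest eigenvalues. Both parts are positive semidefinite, and $\|F_2\|_2^2\le(\tr Z^r)^2/d\le a^{2r}e^{-\eta}/32$. Thus $|F_2|\ge a^r/2$ for a proportion at most $e^{-\eta}/8$ of the pairs.

Put $m=rs$ and $X=\{x\in U:F_1(x,x)>(2CJ)^r\}$, and let $\xi=|X|/|U|$. By the Schur product theorem, $F_1^s$ and $Z^m-F_1^s$ are positive semidefinite. The orthogonal projection $\Pi$ onto the range of $F_1^s|_X$ has rank at most $d^s\le e^{\lambda J/10}$. By \eqref{split},
\[
\xi(2CJ)^m\le\tr(F_1^s|_X)\le\tr(\Pi\circ Z^m|_X)\le\xi(CJ)^m+e^{\lambda J/20-\lambda J/5},
\]
where $\circ$ is composition of operators. Hence $\xi\le e^{-3\lambda J/20}\le e^{-\eta}/8$.

It follows that a proportion at least $\frac34e^{-\eta}$ of the pairs have $x\notin X$ and $|F_1(x,y)|\ge a^r/2$. So there are $x\notin X$ and a set $U'$ of the required size on which $F_1(x,\cdot)$ has constant sign and modulus at least $a^r/2$. By the Cauchy--Schwarz inequality for $F_1$,
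\[
a^{2r}/4\le F_1(x,x)\,\E_{U'\times U'}F_1\le(2CJ)^r\,\E_{U'\times U'}Z^r .
\]
This proves \eqref{concl}. If $a'\ge1/M$, we also deduce that $P_{U'}(a')\ge(a'/4M)^r\ge e^{-3rL}$.

\emph{Step 4: iteration.} Put $b=\lceil M^{\delta/4}\rceil$ and $(r_0,\eta_0,a_0)=(\lceil JL\rceil,\lambda j,j)$, and define
\[
r_{i+1}=\lceil r_i/b\rceil,\qquad\eta_{i+1}=3r_iL,\qquad a_{i+1}=a_i^2/(16CJ).
\]
We have $r_\nu=1$ for some $\nu\ll_\delta1$, and $a_i\gg_\delta j$ for $i\le\nu+1$. Apply Step 3 to $(U_i,r_i,\eta_i,a_i)$ for $i=0,\dots,\nu$, each time calling the resulting set $U_{i+1}$. This is permissible for large $M$. Indeed $s(\eta+5rL)$ is $\lambda J/64+O(JL^2)$ for $i=0$ and $O(bJL^2)$ afterwards, and every $U_i$ is large because $\log(|U_0|/|U_i|)\le\lambda j+O_\delta(JL^2)$. The last application has $r=1$, so it gives $\|\bar z_{U_{\nu+1}}\|^2\gg_\delta j$. By \eqref{spread} the same quantity is $O(j/L)$, a contradiction.
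\end{proof}

\section{Proofs of Theorems \ref{most} and \ref{omega}}\label{osc}

Until the last proof of this section we assume that $q$ is large and that GRH$_q$ holds. Let $M,T,N$ be positive integers with
\begin{equation}\label{param}
M\le T,\qquad T\ge\log^2q,\qquad T^{100}\le N\le n^{1/3}.
\end{equation}
For real $x\ne0$ let $m(x)$ be the order of vanishing of $\zeta_{K_q}$ at $\frac12+ix$, and set $m(0)=M$. We first record that the density of the zeroes is not constant.

\begin{lemma}\label{density}
We have $\sum_{|x|\le3T}m(x)\le nT^2$. There is a function $\Psi$ supported on $[-T,T]$, with total variation $O(1)$ and integral $0$, such that $\sum_xm(x)\Psi(x)\ge n/8$.
\end{lemma}

\begin{proof}
Let $K=K_q$. By \eqref{Lambda}, $\Lambda_K(l)\le l\log l$. So for real $s\ge3$ the Hadamard factorization gives
\[
\sum_\gamma\frac{s-\frac12}{(s-\frac12)^2+\gamma^2}=\frac12\log|d_K|+\frac n2\Bigl(\frac{\Gamma'}\Gamma(s)-\log2\pi\Bigr)+O(1).
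\]
Hence there are $O(ns\log qs)$ zeroes with $|\gamma|\le s$, which gives the first claim. Subtracting the case $s=3$ from the case $s=4$, we get
\[
\sum_\gamma\Psi_0(\gamma)=\frac n6+O(1),\qquad\Psi_0(x)=\frac{7/2}{49/4+x^2}-\frac{5/2}{25/4+x^2},\qquad\int\Psi_0=0 .
\]
Let $\Psi$ be the restriction of $\Psi_0$ to $[-T,T]$, less its mean value there, which is $O(T^{-2})$. This changes the sum by $O(nT^{-1}\log qT)=o(n)$. Since $\Psi(0)<0$, replacing the true multiplicity at $0$ by $M$ lowers the sum by at most $O(M)=o(n)$.
\end{proof}

\begin{proposition}\label{periodic}
Suppose that the following holds: if $V$ is a set of $N$ points in an interval of length $1/N$, and the matrix $(m(x-y)+\delta_{xy})_{x,y\in V}$ is positive semidefinite, then this matrix has a homogeneous set of size $T^{100}$. Then $\inf E_q^*<-4M$.
\end{proposition}

The proof averages and then rounds to integers, in the manner of quantitative work on idempotent measures \cite{GS,Me}.

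\begin{proof}
Put $\kappa(x)=1/(1+4x^2)$ and $w=m\kappa$. Suppose that $E_q^*\ge-4M$, that is, $\sum_xw(x)e^{ixt}\ge0$ for all real $t$. Multiplying by $|\sum_y a_ye^{iyt}|^2$ and taking the mean value in $t$, we see that $w$ is positive definite. So there are vectors $v_x$ $(x\in\mathbb R)$ spanning a real Hilbert space, and orthogonal operators $U_t$, with
\[
\ip{v_x}{v_y}=w(x-y),\qquad\|v_x\|^2=M,\qquad U_tv_x=v_{x+t}.
\]
In particular $0\le w\le M$ and $0\le m(x)-w(x)\le4Mx^2$. On $[-3T,3T]$ we have $1/\kappa\le T^3$, $(1/\kappa)'\ll T$ and $m\le T^4$.

For $N$ points in an interval of length $1/N$, the matrices $(m(x-y))$ and $(w(x-y))$ differ by at most $4M/N\le1$ in operator norm. By hypothesis, any such $N$ points therefore contain a homogeneous set $S$ of size $T^{100}$. In Steps 1--3 we fix such a set $S\subseteq[-T,T]$ and put $\bar v=\bar v_S$. The letters $x,x',x_1,x_2,\dots$ denote independent uniform points of $S$.

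\emph{Step 1: rounding.} The Gram matrix of $(v_x)_{x\in S}$ has diagonal $M$, and its other entries are within $4M/N^2$ of a nonnegative constant. Hence $\|\sum a_xv_x\|^2\le2M\sum a_x^2$ whenever $\sum a_x=0$. By duality,
\begin{equation}\label{var}
\operatorname{Var}\ip{v_x}z\le2M^2/|S|\le2T^{-98}\qquad(\|z\|^2\le M).
\end{equation}
The same holds with $v_{-x}$ in place of $v_x$.

Call $p:[-2T,2T]\to\mathbb Z$ a \emph{pattern} if there are a vector $z$ with $\|z\|^2\le M$ and a point $x_*\in[-T,T]$ such that
\[
\bigl|\ip{v_y}z/\kappa(y-x_*)-p(y)\bigr|\le\tfrac1{10}\qquad(|y|\le2T).
\]
For example, $m$ is a pattern. Fix $x_*\in S$ and $|y|\le2T$. By \eqref{var}, $|\ip{v_y}{v_x-\bar v}|\le T^{-4}$ outside an event of probability $O(T^{-90})$. So $\ip{v_y}{\bar v}/\kappa(y-x_*)$ is within $O(1/T)$ of an integer $p_S(y)$, and $m(y-x)=p_S(y)$ outside that event. Thus $p_S$ is a pattern. Let $Y$ be its support. Averaging over $x$ and using Lemma \ref{density}, we find that
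\begin{equation}\label{Y}
|Y|\le2nT^2,\qquad\ip{v_y}{\bar v}\ll T^{-89}\quad(y\in[-2T,2T]\setminus Y).
\end{equation}

\emph{Step 2: periods.} Let $A=\E U_x$, so that $\bar v=Av_0$, and put
\[
a_i=\ip{(A^*A)^iv_0}{v_0}=\E\,w(x_1-x_2+\dots+x_{2i-1}-x_{2i}).
\]
Let $i\le4M+1$. By \eqref{var} and the Efron--Stein inequality, the random variable on the right has variance at most $4iT^{-98}$. Its values are within $O(M^3/N^2)$ of integers. Hence $a_i$ is within $O(T^{-48})$ of an integer, and so is $b_i=a_i-a_{i+1}$ for $i\le4M$.

Since $0\le A^*A\le1$, the spectral theorem shows that the $b_i$ are nonnegative and nonincreasing with sum at most $M$, and that $b_i^2\le b_{i-1}b_{i+1}\le Mb_{i+1}$ for $i\ge1$. In particular $b_{4M}\le1/4$. If $1\le i<4M$ and $b_{i+1}\le1/4$, then $b_{i+1}\ll T^{-48}$ by near-integrality, and therefore $b_i\le1/4$. Descending to $i=1$, we obtain $b_1\ll T^{-48}$.

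For $t=x-x'$ we have $\E\|U_t\bar v-\bar v\|^2=2b_1$. Call $t$ a \emph{period} if $t\ne0$ and $\|U_t\bar v-\bar v\|\le T^{-20}$. Then $t$ is a period with probability at least $1/2$. For a period, $|\ip{v_{y+t}-v_y}{\bar v}|\le T^{-19}$, so that $p_S(y+t)=p_S(y)$ whenever both sides are defined.

\emph{Step 3: every pattern is nearly periodic on $Y$.} Let $p$ be a pattern with data $z,x_*$, and let $|y|\le T+1$. The random variable $\ip{v_{y+x-x'}}z$ has variance at most $4T^{-98}$ and mean $\mu(y)=\ip{U_yA^*\bar v}z$. As in Step 1, $\mu(y)/\kappa(y-x_*)$ is within $1/5$ of an integer $p^*(y)$, and
\begin{equation}\label{prob}
\Pr\bigl(p(y+x-x')\ne p^*(y)\bigr)\ll T^{-90}.
\end{equation}
For a period $t$ we have $|\mu(y+t)-\mu(y)|\le T^{-19}$, so $p^*(y+t)=p^*(y)$ whenever both sides are defined.

Suppose that $y'\in Y\cap[-T,T]$ and $p(y')\ne p^*(y')$. For every period $t$, the point $y=y'-t$ lies in $Y$ and satisfies $p(y+t)\ne p^*(y)$. Summing \eqref{prob} over $y\in Y\cap[-T-1,T+1]$, we conclude that
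\begin{equation}\label{few}
\#\{y\in Y\cap[-T,T]:p(y)\ne p^*(y)\}\ll nT^{-88}.
\end{equation}

\emph{Step 4: covering the zeroes.} We construct homogeneous sets $S_1,S_2,\dots$, with patterns $p_l=p_{S_l}$ and supports $Y_l$. Let $B$ be the set of $y\in[-T,T]$ with $m(y)\ne0$ that lie in none of the sets $Y_l$ constructed so far. We stop if $|B|<nT^{-5}$.

Otherwise $\ip{v_0}{\bar v_B}\ge T^{-3}$, whence $\|\bar v_B\|^2\ge T^{-7}$. As all the inner products are at most $T$, at least $T^{-9}|B|\ge nT^{-14}$ points $y\in B$ have $\ip{v_y}{\bar v_B}\ge T^{-8}$. Since $n\ge N^3$, some interval of length $1/N$ contains $N$ of these points. We choose the next set $S$ among them. Then $\ip{\bar v_S}{\bar v_B}\ge T^{-8}$, and \eqref{Y} gives $|Y\cap B|\ge T^{-10}|B|\ge nT^{-15}$. By Lemma \ref{density}, the process stops after at most $T^{17}$ rounds.

\emph{Step 5: conclusion.} On $[-T,T]$ define
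\[
G_l=m\,1_{Y_l}\prod_{i<l}1_{\{p_i=0\}},\qquad G_l^*=m^*\,1_{Y_l}\prod_{i<l}1_{\{p_i^*=0\}},
\]
where the stars refer to $S_l$. Both functions are $O(T^4)$, and by \eqref{few} they differ at $O(nT^{-71})$ points. The function $G_l^*$ is invariant under a period $t$ of $S_l$, and $0<|t|\le1/N$. Its support therefore consists of at most $|Y_l|/N$ complete progressions $(y+t\mathbb Z)\cap[-T,T]$, and it is constant on each. The sum of $\Psi$ over such a progression is $O(1)$, since $\Psi$ has integral zero and bounded variation. Hence
\[
\sum_yG_l(y)\Psi(y)\ll T^4\bigl(nT^{-71}+nT^2/N\bigr)\ll nT^{-67}.
\]
Summing over $l$ and adding the contribution of the final set $B$, we get $\sum_ym(y)\Psi(y)\ll nT^{-50}+n/T$. This contradicts Lemma \ref{density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Take $M=\lceil(\log q)^{1-\varepsilon}\rceil$, $T=\lceil\log^2q\rceil$ and $N=\lceil\exp((M+1)^{1+\varepsilon})\rceil=q^{o(1)}$. Then \eqref{param} holds and $\exp((M+1)^{\varepsilon/3})\ge T^{100}$. So Proposition \ref{ramsey} supplies the hypothesis of Proposition \ref{periodic}.

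If the zeroes with $|\gamma|\le1$ are simple, take $M=T=\lceil q^{1/2000}\rceil$ and $N=T^{400}$. The off-diagonal part of the matrix in Proposition \ref{periodic} is now the adjacency matrix of a graph with least eigenvalue at least $-M-1$. Let $d$ be its average degree. If $d\le T^{200}$, Tur\'an's theorem gives an independent set of size $T^{100}$. Otherwise we use \cite[Theorem 1.2]{JMTZ}: for fixed $c\in(0,1/10)$ and large $d$, a graph of average degree $d$ with least eigenvalue at least $-d^c$ has a clique of size at least $d^{1-4c}$. With $c=1/20$ this gives a clique of size $T^{100}$. In both cases Proposition \ref{periodic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{most}]
By Lemma \ref{bad}(b) we may assume GRH$_q$, and H$_q$ gives $E_q=E_q^*$. Since $2\Rq\le4\cdot2^{\omega(q)}=q^{o(1)}$, the result follows from Theorem \ref{omega} and Lemma \ref{bad}(a).
\end{proof}

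\section{Proof of Theorem \ref{some}}\label{secsome}

\begin{proof}[Proof of (a)]
Let $K=K_{149}$. Since H$_{149}$ holds, we may assume GRH$_{149}$. We have $\F_{149}=392.113\ldots$ by \cite[Section 7]{AF}, and $D_K=378.146\ldots$. The only $m<1193$ with $\Lambda_K(m)\ne0$ is $m=149$, so $S_K(1193)=0.029\ldots$ and $W_K(1193)>392.92$. Lemma \ref{W} now gives $E_{149}(1193)<-8$, while $2\mathcal R_{149}=4$. Lemma \ref{bad}(a) applies.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that no $q\in(Q,2Q]$ is bad, and put $e_q(y)=E_q(y)/(n\sqrt y)$. By Lemma \ref{bad}(a), $e_q(y)\ge-Q^{-4/3}$ for $y\ge Q$. For $K=K_q$, Lemma \ref{W} with $x=q$ gives $\F_q\le(1+o(1))n\log q$. Hence $-O(n)\le-c_K\le(1+o(1))n\log q$.

By a theorem of Bombieri, Friedlander and Iwaniec \cite[Theorem 9]{BFI}, there is $B>0$ such that
\[
\sum_{q\le Q'}\Bigl(\psi(t;q,1)-\frac t{\varphi(q)}\Bigr)\ll\frac t{\log^2t}\qquad\text{for }Q'<\frac t{\log^Bt}.
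\]
Put $x=Q\log^{B+1}Q$. As $\psi_K(t)\ge n\psi(t;q,1)$, formula \eqref{E} yields
\begin{equation}\label{mean}
\sum_{Q<q\le2Q}e_q(x)\le o(1).
\end{equation}
If $p=q+1$ is prime, then $\psi_K(t)\ge n\log p$ for $t\ge p$, and \eqref{E} gives
\[
e_q(x)-e_q(p)\ge\int_p^x\frac{\log p-t/n}{t^2}\,dt-\Bigl(\frac12+o(1)\Bigr)\frac{\log p}p=\Bigl(\frac12-o(1)\Bigr)\frac{\log p}p .
\]
Here we used $\log(x/p)/n\ll(\log\log Q)^2/Q$. Summing over these $q$, and using $e_q(x)\ge-Q^{-4/3}$ for the rest, we get $\sum_q e_q(x)\ge\frac12\log2-o(1)$. This contradicts \eqref{mean}.
\end{proof}

\section{Lower Bounds for $\F_q$}\label{secF}

If $q>1$ is odd, then $q$ and $2q$ give the same field and the same inequality \eqref{main}. Also, $q\in\mathcal Q$ if and only if $2q\in\mathcal Q$. So from now on we assume that $q\not\equiv2\pmod4$, and we write $K=K_q$.

\begin{proposition}\label{large}
If $q\notin\mathcal Q$ and GRH$_q$ holds, then $\F_q>2\Rq$.
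\end{proposition}

\begin{proof}
Only primes dividing $q$ contribute to $S_K(q)$. If $p$ has order $j$ modulo $q_p$, its contribution is at most $\varphi(q_p)(\log p)/(p^j-1)\le\log p$. Hence $S_K(q)\le\log q$ and $W_K(q)\ge(1-1/q)D_K$. By Lemma \ref{W} it is enough that
\begin{equation}\label{test}
\frac{\varphi(q)}{\Rq}\Bigl(\log q-\sum_{p\mid q}\frac{\log p}{p-1}-\gamma_\Q-\log2\pi\Bigr)>2\,\frac{\sqrt q+1}{\sqrt q-1}.
\end{equation}
Neither factor on the left decreases when $q$ is replaced by a multiple, so \eqref{test} passes to multiples. The only prime powers $q\geq 3$ for which it fails are $3,4,5,7,8,9,11,13,16,17,32$. Running through their products, we find that outside $\mathcal Q$ it fails only for $11$, $13$, $17$ and the moduli in Table \ref{lower}.

For $q=11,13,17$ we have $2\Rq=4$, while $\F_q>4.26$ by \cite[Section 7]{AF}. The bounds in Table \ref{lower} come from Lemma \ref{W} with $x=q$, except for the close case $q=120$. There we take $x=20000$. Below this point the class $1\bmod120$ contains $62$ primes and $16$ higher prime powers, and we find $D_K\approx23.283$, $S_K(x)\approx5.272$ and $W_K(x)\approx32.56$.
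\end{proof}

\begin{table}[ht]
\caption{Lower bounds for $\F_q$ under GRH$_q$.}\label{lower}
\begin{tabular}{c|ccccccccc}
$q$&32&33&35&44&45&56&72&84&120\\\hline
$2\Rq$&8&8&8&8&8&16&16&16&32\\
$\F_q>$&9.6&10.9&14.3&13.6&15.3&17.9&19.1&16.8&32.09
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{complete}]
By Lemma \ref{bad}(b) we may assume GRH$_q$. Under LI$_q$, Kronecker's theorem gives $\inf E_q=-\F_q$. Now apply Proposition \ref{large} and Lemma \ref{bad}(a).
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{seccrit}

\begin{proof}
Since H$_q$ holds for $q\in\mathcal Q$, Lemma \ref{bad}(b) shows that \eqref{main} for all $k$ implies GRH$_q$. Conversely, assume GRH$_q$. By Theorem \ref{old} and the remark opening Section \ref{secF}, only the ten moduli of Table \ref{upper} remain. For each of them the table lists a prime $x_0=\bar p_{k_0}$, the bound $\F_q\le\F^+$ given by Lemma \ref{W} at $x_0$, and a number $X\ge x_0$.

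\begin{table}[ht]
\caption{Data for Theorem \ref{criterion}. The last two columns bound the two sides of \eqref{A} at $x=X$, from above and from below respectively.}\label{upper}
\begin{tabular}{rrr|rrrr|rrr}
$q$&$n$&$\Rq$&$D_K$&$x_0$&$S_K(x_0)$&$\F^+$&$X$&left&right\\\hline
15&8&4&$-5.270$&151&1.500&2.44&151&5.22&5.71\\
16&8&4&$-2.685$&193&2.505&3.55&193&5.49&5.79\\
20&8&4&$-4.119$&181&2.095&2.72&181&5.40&5.77\\
21&12&4&$-2.930$&2647&4.162&4.73&2647&6.30&6.38\\
24&8&8&$-3.836$&73&1.269&3.50&73&10.19&10.91\\
28&12&4&$-1.204$&2437&4.348&5.98&40000&6.66&6.72\\
36&12&4&$-0.888$&4177&4.798&6.42&200000&6.84&6.87\\
40&16&8&2.852&3001&4.404&10.49&3001&12.54&12.80\\
48&16&8&3.418&1777&3.712&11.57&10000&12.93&13.14\\
60&16&8&0.551&1201&3.253&8.83&1201&12.41&12.47
\end{tabular}
\end{table}

Let $x=\bar p_k\ge x_0$ and $L=\log x$. From $g(t)=\int_0^\infty(1+s)t^{-2-s}\,ds$ we obtain, for $\Re(z)<1$,
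\[
\int_x^\infty t^zg(t)\,dt=x^{z-1}\int_0^\infty\frac{1+s}{1+s-z}\,x^{-s}\,ds .
\]
Using $|1+s-z|\ge|1-z|$, and Jensen's inequality when $z=1/2$, we deduce that
\begin{equation}\label{int}
\Bigl|\int_x^\infty t^zg(t)\,dt\Bigr|\le\frac{x^{\Re(z)-1}}{|1-z|}\,\frac{L+1}{L^2},\qquad\int_x^\infty\sqrt t\,g(t)\,dt\ge\frac{2(L+1)}{\sqrt x\,L(L+2)}.
\end{equation}
Also $\int_x^\infty g(t)\,dt=1/(xL)$ and $1/x\le\int_x^\infty g(t)\log t\,dt\le(L+1)/(xL)$.

Let $\Delta(t)=\psi_K(t)-n\theta(t)=\sum'_{m\le t}\Lambda_K(m)$, where the dash means that the primes $\bar p$ are omitted. As $\sigma_K(t)\le1$ for $t\ge x_0$, formulas \eqref{logf}, \eqref{u}, \eqref{psi} and \eqref{int} give
\begin{equation}\label{master}
n\log f(x)\le\frac{\F^+(L+1)}{\sqrt x\,L^2}+\frac1{4x}-\int_x^\infty\Bigl(\Delta(t)+\Bigl(\frac n2-1\Bigr)\log t-\frac{\F^++D_K}2\Bigr)g(t)\,dt .
\end{equation}

\emph{The range $x\ge X$.} Let $K'$ be the subfield of $K$ fixed by $\{b:b^2\equiv1\pmod q\}$. It is totally real of degree $n/\Rq$. Explicitly, it is $\Q$ for $q=24$; $\Q(\sqrt5)$ for $q=15,20,40,60$; $\Q(\sqrt2)$ for $q=16,48$; the cubic field of discriminant $49$ for $q=21,28$; and that of discriminant $81$ for $q=36$. Lemma \ref{W} at the point $100$ gives $\F_{K'}\le\F'$, where $\F'=0.8$ for the cubic fields and $\F'=0.4$ for the others. From $\F_{K'}\ge0$ we get $c_{K'}<2$ in all five cases.

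Each prime dividing $q$ has a single prime of $K'$ above it, so it contributes at most $\log y$ to $\psi_{K'}(y)$. Keeping in $\Delta$ only the even powers of primes not dividing $q$, we therefore have
\[
\Delta(t)\ge\Rq\bigl(\psi_{K'}(\sqrt t)-\tfrac12\omega(q)\log t\bigr).
\]
Insert this in \eqref{master} and apply \eqref{psi} to $K'$. The zeroes $\rho$ of $\zeta_{K'}$ are handled by \eqref{int} with $z=\rho/2$, noting that $|1-\rho/2|\ge|\rho|/2$. After multiplying by $\sqrt x\,L^2/(L+1)$, we find that $f(x)<1$ provided that
\begin{equation}\label{A}
\F^++\frac{2\Rq\F'}{x^{1/4}}+\frac{aL+b}{\sqrt x}<\frac{2\Rq L}{L+2},
\end{equation}
where $a=\frac54+\frac12\Rq(\omega(q)-1)$ and $b=\frac12(\F^++D_K)+2\Rq>0$. For $x\ge e^2$ the left side decreases and the right side increases. So Table \ref{upper} proves \eqref{A} for all $x\ge X$.

\emph{The range $x_0\le x<X$.} This is empty unless $q=28$, $36$ or $48$. Put
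\[
\alpha(x)=\Delta(x)+\Bigl(\frac n2-\frac54\Bigr)L-\frac{\F^++D_K}2>0,\qquad\beta(x)=\sideset{}{'}\sum_{x<m\le10^7}\frac{\Lambda_K(m)}{m\log m}.
\]
Since $\int_x^\infty\Delta(t)g(t)\,dt\ge\Delta(x)/(xL)+\beta(x)$, inequality \eqref{master} shows that $f(x)<1$ if $\alpha(x)+\beta(x)xL>\F^+\sqrt x\,(1+1/L)$. By the inequality of arithmetic and geometric means it suffices that
\begin{equation}\label{B}
\frac{2L}{L+1}\sqrt{\alpha(x)\beta(x)L}>\F^+ .
\end{equation}
As a function of real $x$, the left side is right-continuous and increases between the jumps of $\Delta$. So it need only be evaluated at $x_0$ and at the jumps in $(x_0,X)$. For $q=28,36,48$ there are $14$, $28$ and $9$ jumps, and all the values exceed $6.0$, $6.6$ and $11.6$ respectively. This proves \eqref{B}.

\emph{The primes below $x_0$.} We now know that $f(x_0)<1$, so it is enough to show that $f(\bar p_k)\le f(x_0)$ for $k<k_0$. Let $k\ge2$, $p=\bar p_k$ and $y=n(\theta(p)-\frac12\log p)$. By convexity,
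\[
n\log\frac{f(\bar p_k)}{f(\bar p_{k-1})}=\int_{n\theta(\bar p_{k-1})}^{n\theta(\bar p_k)}\frac{dt}{t\log t}+n\log\Bigl(1-\frac1p\Bigr)\ge\frac{n\log p}{y\log y}-\frac n{p-1},
\]
which is positive if $y\le p-1$. This condition holds for all $2\le k\le k_0$ and all ten moduli, with four exceptions: $p=1051,1093$ for $q=21$, and $p=109,181$ for $q=36$. Evaluating the middle expression directly, we find that in both cases $f$ exceeds all its earlier values at the next prime, which is $1303$ or $397$ respectively. Hence $f(x_0)$ is the largest of $f(\bar p_1),\dots,f(\bar p_{k_0})$, and the proof is complete.
\end{proof}

\end{document}
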